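\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}{Example}

\def\GL{\operatorname{GL}}
\def\SO{\operatorname{SO}}
\def\Sp{\operatorname{Sp}}
\def\SU{\operatorname{SU}}
\def\U{\operatorname{U}}
\def\tr{\operatorname{tr}}
\def\Re{\operatorname{Re}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}

\begin{document}

\title{The isospectrality problem for Stiefel manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Closed subgroups of a compact Lie group with equal dimension data have isospectral quotients. We show that the converse fails for simply connected standard homogeneous spaces of simple groups, even if the transitive group may be changed. For every odd $n\geq 3$, the Stiefel manifolds $\SO(2n+2)/\SO(n+2)$ and $\Sp(n)/\Sp(\frac{n-1}{2})$ are isospectral. They are not homotopy equivalent, and no compact group acts isometrically, transitively and almost effectively on both. Up to scaling, these are the only isospectral non-isometric pairs among the standard real, complex and quaternionic Stiefel manifolds (Theorems \ref{T1}--\ref{T3}).
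\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper concerns the information about a transitive group that is contained in the Laplace spectrum of a homogeneous space. Let $G$ be a compact Lie group and $H$ a closed subgroup. The {\it dimension datum} $\mathscr{D}_{H}$ is the function $V\mapsto\dim V^{H}$ on the irreducible representations of $G$. Knowing it amounts to knowing the $G$-module $L^{2}(G/H)$. A bi-invariant metric on $G$ induces a {\it normal} metric on $G/H$, which we call {\it standard} when it comes from a multiple of the Killing form. Extending the method of Sunada \cite{Sunada}, Sutton \cite{Sutton} proved that $G/H_{1}$ and $G/H_{2}$ are isospectral if $\mathscr{D}_{H_{1}}=\mathscr{D}_{H_{2}}$.

The converse problem asks whether the spectrum remembers the group. A manifold may have several transitive groups, as $S^{3}=\SO(4)/\SO(3)=\Sp(1)$ does, so we put the problem as follows.

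\smallskip
\noindent{\it If two simply connected standard homogeneous spaces of compact simple Lie groups are isospectral, can they be written as $K/H_{1}$ and $K/H_{2}$, for one compact group $K$ acting by isometries, with $\mathscr{D}_{H_{1}}=\mathscr{D}_{H_{2}}$?}
\smallskip

We answer this question in the negative. For an odd integer $n=2q+1$, put
\[X_{n}=\SO(2n+2)/\SO(n+2),\qquad Y_{n}=\Sp(n)/\Sp(q).\]
These are the manifolds of orthonormal $n$-frames in $\bbR^{2n+2}$ and of orthonormal $(q+1)$-frames in $\bbH^{n}$. Both have dimension $\frac{3}{2}n(n+1)$. Give them the standard metrics defined by $-\frac{1}{2}\tr(AB)$ on $\fso(2n+2)$ and by $-\Re\tr(AB)$ on $\fsp(n)$. Then $X_{1}$ and $Y_{1}$ are both the unit $3$-sphere. In \S\ref{S:iso} we prove the following theorem.

\begin{theorem}\label{T1}
For every odd $n\geq 3$, the simply connected manifolds $X_{n}$ and $Y_{n}$ have the same Laplace spectrum on functions. They are neither homotopy equivalent nor locally isometric.
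\end{theorem}

The first pair is $\SO(8)/\SO(5)$ and $\Sp(3)/\Sp(1)$, of dimension $18$. In every pair, the two transitive groups and the two isotropy groups are simple. In \S\ref{S:group} we show that no other choice of transitive group explains the coincidence.

\begin{theorem}\label{T2}
Let $n\geq 3$ be odd. Let $K$ be a compact Lie group which acts isometrically on $X_{n}$ and on $Y_{n}$, and transitively on $Y_{n}$. Then the Lie algebra of $K$ has an ideal isomorphic to $\fsp(n)$ which acts trivially on $X_{n}$ and non-trivially on $Y_{n}$. In particular, the $K$-modules $L^{2}(X_{n})$ and $L^{2}(Y_{n})$ are inequivalent. Thus, if $X_{n}=K/H_{1}$ and $Y_{n}=K/H_{2}$, then $\mathscr{D}_{H_{1}}\neq\mathscr{D}_{H_{2}}$.
\end{theorem}

By a {\it standard Stiefel manifold} we mean one of the following spaces, with a standard metric of arbitrary scale:
\begin{align*}
V_{k}(\bbR^{N})&=\SO(N)/\SO(N-k),& N&\geq 3,& 1&\leq k\leq N-1,\\
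V_{k}(\bbC^{N})&=\SU(N)/\SU(N-k),& N&\geq 2,& 1&\leq k\leq N-1,\\
V_{k}(\bbH^{N})&=\Sp(N)/\Sp(N-k),& N&\geq 1,& 1&\leq k\leq N.
\end{align*}
The round spheres and the classical groups are included. In \S\ref{S:class} we solve the isospectrality problem for this class.

\begin{theorem}\label{T3}
Two non-isometric standard Stiefel manifolds are isospectral if and only if, after a common rescaling, they are $X_{n}$ and $Y_{n}$ for some odd $n\geq 3$.
\end{theorem}

The proof of Theorem \ref{T1} compares two dimension data which belong to different groups. The half sums of positive roots of $\SO(2n+2)$ and $\Sp(n)$ are $(n,\dots,1,0)$ and $(n,\dots,1)$. Hence a partition with at most $n$ parts gives the same Casimir eigenvalue for both groups. The two representations have different dimensions, and they occur with different multiplicities. The point is that the two discrepancies are reciprocal (Lemma \ref{L:exchange}). For Theorem \ref{T2}, we use the first eigenspace to show that isometries descend to a Grassmannian. For Theorem \ref{T3}, the dimension and the first two eigenvalues suffice.

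In the literature, the closest results are those of Sutton \cite{Sutton} and An--Yu--Yu \cite{AYY}. Sutton obtained isospectral simply connected quotients of $\SU(N)$ from the subgroups found by Larsen and Pink \cite{LP}. An, Yu and Yu showed that $\U(2n+1)$ and $\Sp(n)\times\SO(2n+2)$ have the same dimension datum in $\SU(4n+2)$, and obtained examples which are not homotopy equivalent. The isospectral left-invariant metrics of Schueth \cite{Schueth} and Proctor \cite{Proctor} live on a fixed group. In all these examples one group acts transitively on both manifolds, with equivalent representations on functions. There are also positive results. Pesce \cite{Pesce} proved a generic converse to Sunada's theorem, and Larsen \cite{Larsen} proved that the representation degrees of a compact connected semisimple group determine its Lie algebra. Bettiol, Lauret and Piccione \cite{BLP} showed that homogeneous metrics on compact rank one symmetric spaces are distinguished from each other by their spectra; this contains the part of Theorem \ref{T3} in which both manifolds have $k=1$. Harmonic analysis on real Stiefel manifolds is classical \cite{Gelbart}. We have not found the comparison of Theorem \ref{T1} in the literature.

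Our examples are neither symmetric nor Einstein (Remark \ref{R:Ricci}). They do not decide whether either property is audible for closed manifolds. Nor do they decide the conjecture of \cite{GSS} that a bi-invariant metric on a compact simple group is determined by its spectrum among left-invariant metrics.

Section \ref{S:prelim} collects the formula for the spectrum, the branching rules, and the first two eigenvalues of Stiefel manifolds. Sections \ref{S:iso}, \ref{S:group} and \ref{S:class} prove Theorems \ref{T1}, \ref{T2} and \ref{T3}, respectively.

\smallskip

\noindent{\it Notation and conventions.} Laplacians act on functions and are non-negative, and spectra are counted with multiplicity. The group $\Sp(N)$ consists of the unitary quaternionic $N\times N$ matrices. Unless a rescaling is mentioned, we use the inner product $-\frac{1}{2}\tr(AB)$ on $\fso(N)$, and $-\Re\tr(AB)$ on $\mathfrak{su}(N)$ and $\fsp(N)$. For $\SO(N)$ and $\Sp(N)$, the usual coordinates of weights are then orthonormal.

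Partitions are extended by zeros, and $\ell(\lambda)$ is the number of non-zero parts of $\lambda$. Write $\mu\prec\lambda$ if
\[\lambda_{1}\geq\mu_{1}\geq\lambda_{2}\geq\mu_{2}\geq\cdots.\]
This implies that $\ell(\lambda)\leq\ell(\mu)+1$. For $\ell(\lambda)\leq s$, write $F_{s}(\lambda)$ for the dimension of the irreducible representation of $\GL_{s}(\bbC)$ with highest weight $\lambda$.

\section{Spectra of standard homogeneous spaces}\label{S:prelim}

We recall how the spectrum is read from a dimension datum. We then compute the bottom of the spectrum of every standard Stiefel manifold.

\subsection{Dimension data and branching rules}

Let $G$ be compact and connected, with a bi-invariant metric. Let $V_{\lambda}$ be the irreducible representation with highest weight $\lambda$, and let $\rho$ be the half sum of positive roots. Put
\[c(\lambda)=(\lambda,\lambda+2\rho).\]
The Laplacian of the normal metric on $G/H$ is the Casimir operator. The Peter--Weyl theorem therefore gives the following well-known fact.

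\begin{fact}\label{F:spec}
The spectrum of $G/H$ consists of the numbers $c(\lambda)$. Each dominant weight $\lambda$ of $G$ contributes $\dim V_{\lambda}\cdot\dim V_{\lambda}^{H}$ to the multiplicity.
\end{fact}

With our normalizations,
\begin{equation}\label{Eq:Cas}
c(\lambda)=\begin{cases}
\sum_{i}\lambda_{i}(\lambda_{i}+N-2i)&\text{for }\SO(N),\\[2pt]
\sum_{i}\lambda_{i}(\lambda_{i}+2N+2-2i)&\text{for }\Sp(N).
\end{cases}
\end{equation}

The next rules are classical; see \cite{Zhelobenko} and \cite[Chapter 8]{GW}.

\begin{fact}\label{F:branch}
\begin{enumerate}
\item[(i)] If $\ell(\lambda)\leq s$, then $F_{s}(\lambda)$ is the number of chains of partitions
$\emptyset=\lambda^{(0)}\prec\lambda^{(1)}\prec\cdots\prec\lambda^{(s)}=\lambda$.
\item[(ii)] Restriction from $\SO(N)$ to $\SO(N-1)$ is multiplicity free. The highest weight $\mu$ occurs in $V_{\lambda}$ if and only if
\begin{align*}
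&\lambda_{1}\geq\mu_{1}\geq\cdots\geq\lambda_{r}\geq|\mu_{r}|&&(N=2r+1),\\
&\lambda_{1}\geq\mu_{1}\geq\cdots\geq\mu_{r-1}\geq|\lambda_{r}|&&(N=2r).
\end{align*}
\item[(iii)] The multiplicity of the representation $\mu$ of $\Sp(r-1)$ in the representation $\lambda$ of $\Sp(r)$ is the number of partitions $\nu$ with $\ell(\nu)\leq r$ and $\mu\prec\nu\prec\lambda$.
\end{enumerate}
\end{fact}

\subsection{The first two eigenvalues}

Let $M$ be a standard Stiefel manifold. Let $\mu_{1}<\mu_{2}$ be its two smallest distinct positive eigenvalues, and let $m$ be the multiplicity of $\mu_{1}$. Put
\[e=m-\dim M,\qquad r=\mu_{2}/\mu_{1}.\]
The numbers $m,e,r$ are spectral invariants and are unchanged by rescaling. The spaces $\SU(2)$ and $\Sp(1)$ are round $3$-spheres, so we identify them with $V_{1}(\bbR^{4})$.

\begin{lemma}\label{L:low}
The first eigenspace comes from the natural representation and its dual. The invariants $m,e,r$ are as follows.
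\[\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c}
M&\text{range}&m&e&r\\ \hline
V_{k}(\bbR^{N})&2\leq k\leq N-2&Nk&k(k+1)/2&2-\frac{2}{N-1}\\
\SO(N)&N\geq 4&N^{2}&N(N+1)/2&2-\frac{2}{N-1}\\
V_{k}(\bbC^{N})&2\leq k\leq N-2&2Nk&k^{2}&2-\frac{2}{N-1}\\
\SU(N)&N\geq 4&2N^{2}&N^{2}+1&2-\frac{2}{N-1}\\
V_{k}(\bbH^{N})&N\geq 2&4Nk&k(2k-1)&2-\frac{2}{2N+1}\\ \hline
V_{1}(\bbR^{N})&N\geq 3&N&1&2+\frac{2}{N-1}\\
V_{1}(\bbC^{N})&N\geq 3&2N&1&2+\frac{2}{N^{2}-1}\\
\SO(3)&&9&6&3\\
\SU(3)&&18&10&9/4
\end{array}\]
\end{lemma}

\begin{proof}
We use Fact \ref{F:spec}. The column $e$ follows from the column $m$ and the dimensions of the groups.

(1) Let $G=\SO(N)$. Every summand in \eqref{Eq:Cas} is non-negative, so $c(\lambda)\geq 2N$ if $\lambda_{1}\geq 2$. If $\lambda_{1}=1$, then $\lambda$ has $p\leq N/2$ non-zero coordinates and $c(\lambda)=p(N-p)$, which increases with $p$. Thus $\mu_{1}=N-1$ comes only from $\bbC^{N}$. Its space of $\SO(N-k)$-fixed vectors has dimension $k$ if $k\leq N-2$, and $N$ if $k=N-1$.

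If $k\geq 2$ and $N\geq 4$, then $\bigwedge^{2}\bbC^{N}$ has a non-zero fixed vector, so $\mu_{2}=2N-4$. The remaining spaces are $S^{N-1}$ and $\SO(3)$. Their eigenvalues are $l(l+N-2)$, with $N=3$ in the second case, so $\mu_{2}=2N$.

(2) Let $G=\SU(N)$ with $N\geq 3$. The fundamental weights satisfy
\[c(\omega_{p})=p(N-p)(N+1)/N.\]
Non-zero dominant weights $\alpha,\beta$ have $(\alpha,\beta)>0$, so $c(\alpha+\beta)>c(\alpha)+c(\beta)$. Hence $c(\lambda)>2c(\omega_{1})$ when $\lambda$ is neither zero nor fundamental. Thus $\mu_{1}=(N^{2}-1)/N$ comes only from $\bbC^{N}$ and its dual. Their spaces of fixed vectors have the same dimensions as in (1).

If $k\geq 2$ and $N\geq 4$, then $\bigwedge^{2}\bbC^{N}$ has a non-zero fixed vector and $c(\omega_{1})<c(\omega_{2})<2c(\omega_{1})$. So $\mu_{2}=c(\omega_{2})$. The remaining spaces are $V_{1}(\bbC^{N})$ and $\SU(3)$. For both, the weights which occur are the $a\omega_{1}+b\omega_{N-1}$ with $a,b\geq 0$. Since
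\[c(\omega_{1}+\omega_{N-1})=2N<2N+2-4/N=c(2\omega_{1})=c(2\omega_{N-1}),\]
we get $\mu_{2}=2N$.

(3) Let $G=\Sp(N)$ with $N\geq 2$. By \eqref{Eq:Cas}, $c(\lambda)\geq 4N+4$ if $\lambda_{1}\geq 2$. Also $c(1^{p})=p(2N+2-p)$ increases for $1\leq p\leq N$. Thus $\mu_{1}=2N+1$ comes only from $\bbC^{2N}$, whose space of fixed vectors has dimension $2k$. By Fact \ref{F:branch}(iii), the representation $(1,1)$ has a non-zero vector fixed by $\Sp(N-1)$, and hence by $\Sp(N-k)$. So $\mu_{2}=4N$.
\end{proof}

\section{Isospectrality of real and quaternionic Stiefel manifolds}\label{S:iso}

Fix $n=2q+1$. For a partition $\lambda$ with $\ell(\lambda)\leq n$, let $V_{\lambda}$ be the irreducible representation of $\SO(2n+2)$ with highest weight $(\lambda_{1},\dots,\lambda_{n},0)$. Let $W_{\lambda}$ be the irreducible representation of $\Sp(n)$ with highest weight $(\lambda_{1},\dots,\lambda_{n})$. The $W_{\lambda}$ exhaust the irreducible representations of $\Sp(n)$.

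\subsection{The two dimension data}

The first lemma is a case of Gelbart's theorem \cite{Gelbart}. We include a proof, since the second lemma is proved in the same way.

\begin{lemma}\label{L:SO}
The irreducible representations of $\SO(2n+2)$ having a non-zero $\SO(n+2)$-fixed vector are the $V_{\lambda}$ with $\ell(\lambda)\leq n$. Moreover,
\[\dim V_{\lambda}^{\SO(n+2)}=F_{n}(\lambda).\]
\end{lemma}

\begin{proof}
By Fact \ref{F:branch}(ii), the dimension of the space of fixed vectors counts the sequences $\lambda^{(0)}=0,\lambda^{(1)},\dots,\lambda^{(n)}$ with the following properties: $\lambda^{(s)}$ is a dominant weight of $\SO(n+2+s)$; consecutive weights satisfy the branching inequalities; and $\lambda^{(n)}$ is the given highest weight.

The inequalities show by induction that $\lambda^{(s)}$ has at most $s$ non-zero coordinates. For $s\leq n$ we have $n+2+s\geq 2s+2$, so the rank of $\SO(n+2+s)$ is at least $s+1$. Thus the last coordinate of each $\lambda^{(s)}$ is zero. In particular, $\lambda^{(s)}$ is a partition, $\ell(\lambda^{(n)})\leq n$, and the inequalities say exactly that $\lambda^{(s-1)}\prec\lambda^{(s)}$. The same bound on the rank shows that every chain of partitions $\emptyset\prec\lambda^{(1)}\prec\cdots\prec\lambda^{(n)}$ is such a sequence. Fact \ref{F:branch}(i) finishes the proof.
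\end{proof}

\begin{lemma}\label{L:Sp}
For every partition $\lambda$ with $\ell(\lambda)\leq n$,
\[\dim W_{\lambda}^{\Sp(q)}=F_{n+1}(\lambda).\]
\end{lemma}

\begin{proof}
There are $q+1$ steps from $\Sp(q)$ to $\Sp(n)$, and $2(q+1)=n+1$. By Fact \ref{F:branch}(iii), the left hand side counts the chains
\[\emptyset=\lambda^{(0)}\prec\lambda^{(1)}\prec\cdots\prec\lambda^{(n+1)}=\lambda\]
such that
\begin{equation}\label{Eq:length}
\ell(\lambda^{(2s-1)})\leq q+s\quad\text{and}\quad\ell(\lambda^{(2s)})\leq q+s\qquad(1\leq s\leq q+1).
\end{equation}
We claim that \eqref{Eq:length} is automatic. Any chain has $\ell(\lambda^{(i)})\leq i$. If $s\leq q$, then $2s\leq q+s$, which gives both inequalities. If $s=q+1$, then $q+s=n=2s-1$. This gives the first inequality, and the second is the hypothesis $\ell(\lambda)\leq n$. The lemma follows from Fact \ref{F:branch}(i).
\end{proof}

\subsection{Dimensions against multiplicities}

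Put
\[x_{i}=\lambda_{i}+n+1-i,\qquad\rho_{i}=n+1-i\qquad(1\leq i\leq n),\]
and
\[P(\lambda)=\prod_{1\leq i\leq n}\frac{x_{i}}{\rho_{i}}.\]

\begin{lemma}\label{L:exchange}
If $\ell(\lambda)\leq n$, then
\[\dim V_{\lambda}=P(\lambda)\dim W_{\lambda}\quad\text{and}\quad F_{n+1}(\lambda)=P(\lambda)F_{n}(\lambda).\]
\end{lemma}

\begin{proof}
We apply the Weyl dimension formula four times. Put
\[D(\lambda)=\prod_{1\leq i<j\leq n}\frac{x_{i}^{2}-x_{j}^{2}}{\rho_{i}^{2}-\rho_{j}^{2}}.\]
The positive roots of $\Sp(n)$ are $\epsilon_{i}\pm\epsilon_{j}$ ($i<j$) and $2\epsilon_{i}$, and the shifted highest weight of $W_{\lambda}$ is $(x_{1},\dots,x_{n})$. Hence $\dim W_{\lambda}=D(\lambda)P(\lambda)$.

The shifted highest weight of $V_{\lambda}$ is $(x_{1},\dots,x_{n},0)$. The roots $\epsilon_{i}\pm\epsilon_{j}$ with $i<j\leq n$ again contribute $D(\lambda)$. Each of the two roots $\epsilon_{i}\pm\epsilon_{n+1}$ contributes $x_{i}/\rho_{i}$. Hence $\dim V_{\lambda}=D(\lambda)P(\lambda)^{2}$.

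Finally,
\[F_{s}(\lambda)=\prod_{1\leq i<j\leq s}\frac{\lambda_{i}-\lambda_{j}+j-i}{j-i}.\]
Since $\lambda_{n+1}=0$, passing from $s=n$ to $s=n+1$ introduces exactly the factors $x_{i}/\rho_{i}$ ($1\leq i\leq n$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Fact \ref{F:spec} and Lemmas \ref{L:SO} and \ref{L:Sp}, both spectra are indexed by the partitions $\lambda$ with $\ell(\lambda)\leq n$. By \eqref{Eq:Cas}, the eigenvalue attached to $\lambda$ is
\[\sum_{1\leq i\leq n}\lambda_{i}(\lambda_{i}+2n+2-2i)\]
on both manifolds. Its contributions to the multiplicity are $\dim V_{\lambda}\cdot F_{n}(\lambda)$ on $X_{n}$ and $\dim W_{\lambda}\cdot F_{n+1}(\lambda)$ on $Y_{n}$. These are equal by Lemma \ref{L:exchange}. Thus $X_{n}$ and $Y_{n}$ are isospectral.

The manifold $V_{k}(\bbR^{N})$ is $(N-k-1)$-connected, and its homotopy group $\pi_{N-k}$ is $\bbZ/2\bbZ$ when $k\geq 2$ and $N-k$ is odd \cite[\S 25]{Steenrod}. Hence $X_{n}$ is simply connected and $\pi_{n+2}(X_{n})=\bbZ/2\bbZ$. The manifold $Y_{n}$ is an iterated bundle of the spheres $\Sp(i)/\Sp(i-1)=S^{4i-1}$ with $q<i\leq n$. It is therefore $(4q+2)$-connected, and $4q+2=2n\geq n+2$. So $\pi_{n+2}(Y_{n})=0$, and the manifolds are not homotopy equivalent. Both are complete, simply connected and real analytic, so a local isometry would extend to a global one.
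\end{proof}

\begin{example}
For $n=3$, the first five positive eigenvalues are as follows. Each multiplicity is written as a dimension times the dimension of a space of fixed vectors.
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
\lambda&\text{eigenvalue}&\SO(8)/\SO(5)&\Sp(3)/\Sp(1)&\text{multiplicity}\\ \hline
(1)&7&8\cdot 3&6\cdot 4&24\\
(1,1)&12&28\cdot 3&14\cdot 6&84\\
(1,1,1)&15&56\cdot 1&14\cdot 4&56\\
(2)&16&35\cdot 6&21\cdot 10&210\\
(2,1)&21&160\cdot 8&64\cdot 20&1280
\end{array}\]
\end{example}

\begin{remark}\label{R:Ricci}
The Ricci tensor of a normal homogeneous space is $-\frac{1}{4}B+\frac{1}{2}C$, where $B$ is the Killing form and $C$ is the Casimir operator of the isotropy representation \cite{WZ}. On $X_{n}$ its eigenvalues are $n$ and $\frac{3n+1}{2}$, with multiplicities $\frac{n(n-1)}{2}$ and $n(n+2)$. On $Y_{n}$ they are $n+1$ and $\frac{3n+2}{2}$, with multiplicities $\frac{(n+1)(n+2)}{2}$ and $n^{2}-1$. Both scalar curvatures equal $n(n+1)(2n+1)$, as Theorem \ref{T1} requires. For $n\geq 3$ neither manifold is Einstein.
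\end{remark}

\section{Transitive groups of isometries}\label{S:group}

In this section $n=2q+1\geq 3$. Let $M$ be $X_{n}$ or $Y_{n}$. Regard it as the set of matrices with orthonormal columns in the space $\bbF^{N\times k}$, where
\[(\bbF,N,k)=(\bbR,2n+2,n)\quad\text{or}\quad(\bbH,n,q+1).\]
The group $G=\SO(2n+2)$ or $\Sp(n)$ acts on the left, and $L=\SO(n)$ or $\Sp(q+1)$ acts on the right. Both act by isometries. The projection $M\to B=M/L$ is a Riemannian submersion with connected fibres. Its base is the irreducible symmetric space
\[B_{X}=\frac{\SO(2n+2)}{\SO(n)\times\SO(n+2)}\quad\text{or}\quad B_{Y}=\frac{\Sp(n)}{\Sp(q+1)\times\Sp(q)}.\]
Each fibre is isometric to $L$ with a bi-invariant metric.

\subsection{Descent to the Grassmannian}

\begin{lemma}\label{L:descent}
Every isometry of $M$ permutes the fibres of $M\to B$ and induces an isometry of $B$.
\end{lemma}

\begin{proof}
Let $E$ be the real first eigenspace of $M$, and let $\{\phi_{a}\}$ be an $L^{2}$-orthonormal basis of $E$. The tensor
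\[h=\sum_{a}d\phi_{a}\otimes d\phi_{a}\]
does not depend on the basis, so it is preserved by every isometry.

The real linear functions on $\bbF^{N\times k}$ restrict to matrix coefficients of the natural representation of $G$. They form an irreducible representation of $G\times L$, so the restriction map is injective. By Lemma \ref{L:low}, its image is $E$. By irreducibility, the $L^{2}$ inner product on $E$ is a multiple of the Euclidean one. Thus $h$ is a positive multiple of the metric induced by the embedding $M\subset\bbF^{N\times k}$.

A tangent vector at the base frame $\binom{I}{0}$ has the form $\binom{\Omega}{Z}$ with $\Omega^{\ast}=-\Omega$. It is vertical if $Z=0$ and horizontal if $\Omega=0$. Its Euclidean squared length is $|\Omega|^{2}+|Z|^{2}$. It corresponds to the element
\[\begin{pmatrix}\Omega&-Z^{\ast}\\ Z&0\end{pmatrix}\]
of the Lie algebra of $G$. Hence its standard squared length is a fixed multiple of $|\Omega|^{2}+2|Z|^{2}$. So $h$ has exactly two eigenvalues with respect to the standard metric, and the larger one belongs to the vertical space. Every isometry therefore preserves the vertical and the horizontal distributions. The fibres are the leaves of the vertical distribution, and the lemma follows.
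\end{proof}

\subsection{The symplectic ideal}

We use the following known results.

\begin{fact}\label{F:known}
\begin{enumerate}
\item[(i)] The Lie algebras of Killing fields of $B_{X}$, of $B_{Y}$, and of $\SO(n)$ with a bi-invariant metric are $\fso(2n+2)$, $\fsp(n)$, and $\fso(n)\oplus\fso(n)$, respectively \cite[Chapter V]{Helgason}.
\item[(ii)] The compact Lie algebra $\fsp(n)$ is not the sum of two proper subalgebras. This is part of Onishchik's classification of factorizations of compact simple groups \cite[Chapter 4]{Onishchik}.
\end{enumerate}
\end{fact}

\begin{lemma}\label{L:small}
For $n\geq 3$ and $s\leq 2n+2$, every homomorphism $\fsp(n)\to\fso(s)$ is zero.
\end{lemma}

\begin{proof}
The natural representation $\bbC^{2n}$ is of symplectic type. It occurs with even multiplicity in an orthogonal representation, and $4n>2n+2$. It remains to show that every other non-trivial irreducible representation has dimension greater than $2n+2$.

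By the Weyl dimension formula, adding a dominant weight to the highest weight does not decrease the dimension. So it suffices to treat the highest weights $(2)$ and $(1^{p})$ with $2\leq p\leq n$. The first has dimension $n(2n+1)$. For $2\leq p<n$, the Weyl orbit of $(1^{p})$ has $2^{p}\binom{n}{p}\geq 4n$ elements. For $p=n$ it has $2^{n}\geq 2n+2$ elements, and $(1^{n-2})$ is a further weight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\mathfrak{k}$ be the Lie algebra of $K$. Since $Y_{n}$ is connected, the identity component of $K$ is transitive on it. By Lemma \ref{L:descent}, this component acts isometrically and transitively on $B_{Y}$. Fact \ref{F:known}(i) gives a homomorphism $\mathfrak{k}\to\fsp(n)$, and by transitivity its image $\mathfrak{a}$ satisfies
\[\mathfrak{a}+\bigl(\fsp(q+1)\oplus\fsp(q)\bigr)=\fsp(n).\]
The second summand is proper because $q\geq 1$. By Fact \ref{F:known}(ii), $\mathfrak{a}=\fsp(n)$. Since $\mathfrak{k}$ is reductive, it has an ideal $\mathfrak{s}$ which maps isomorphically onto $\fsp(n)$. This ideal acts non-trivially on $B_{Y}$, and hence on $Y_{n}$.

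Now consider the action of $\mathfrak{s}$ on $X_{n}$. By Lemma \ref{L:descent} and Fact \ref{F:known}(i), it induces a homomorphism $\mathfrak{s}\to\fso(2n+2)$. This is zero by Lemma \ref{L:small}. Hence the Killing fields given by $\mathfrak{s}$ are tangent to the fibres of $X_{n}\to B_{X}$. On each fibre they define a homomorphism $\mathfrak{s}\to\fso(n)\oplus\fso(n)$, which is again zero by Lemma \ref{L:small}. So $\mathfrak{s}$ acts trivially on $X_{n}$.

The connected subgroup with Lie algebra $\mathfrak{s}$ thus acts trivially on $L^{2}(X_{n})$ and non-trivially on $L^{2}(Y_{n})$. These $K$-modules are therefore inequivalent. The last assertion follows from Frobenius reciprocity.
\end{proof}

\section{Classification of isospectral Stiefel manifolds}\label{S:class}

We separate the two halves of the table in Lemma \ref{L:low}. They cannot be confused, since $r<2$ in the upper half and $r>2$ in the lower half. We say that two standard Stiefel manifolds have the same {\it type} if they agree up to scale.

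\begin{lemma}\label{L:lower}
A standard Stiefel manifold with $r>2$ is determined up to type by $(m,e,r)$.
\end{lemma}

\begin{proof}
The number $e$ distinguishes $\SO(3)$ and $\SU(3)$ from each other and from the remaining spaces. In each of the families $V_{1}(\bbR^{N})$ and $V_{1}(\bbC^{N})$, the number $m$ determines $N$. If a member of the first family has the same $m$ as $V_{1}(\bbC^{N})$, then it is $V_{1}(\bbR^{2N})$. Equality of $r$ then gives $2N-1=N^{2}-1$, which is impossible for $N\geq 3$.
\end{proof}

\begin{lemma}\label{L:upper}
If two standard Stiefel manifolds of different types have the same $(m,e,r)$ with $r<2$, then their types are those of $X_{n}$ and $Y_{n}$ for some odd $n\geq 3$.
\end{lemma}

\begin{proof}
In this proof we give $\SO(N)$ the parameter $k=N$. Then $m=Nk$ and $e=k(k+1)/2$ for all the real spaces in question. Over a fixed field, $r$ determines $N$, and then $m$ determines the space. So the two spaces are defined over different fields. Let their parameters be $(N,k)$ and $(N',k')$.

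(1) Suppose that they are real and complex, in this order. Equality of $r$ gives $N=N'$. The second space is not $\SU(N)$, because $Nk\leq N^{2}<2N^{2}$. Equality of $m$ gives $k=2k'$. Equality of $e$ then reads $k'(2k'+1)=k'^{2}$, which is impossible.

(2) Suppose that they are quaternionic and complex. Equality of $r$ gives $N'=2N+2$. The second space is not $\SU(N')$, because $4Nk\leq 4N^{2}<2N'^{2}$. Equality of $m$ gives $Nk=(N+1)k'$, so $k>k'$. Then $k(2k-1)>k'^{2}$, contrary to the equality of $e$.

(3) Suppose that they are quaternionic and real. Again $N'=2N+2$. Equality of $e$ reads
\[\frac{k'(k'+1)}{2}=\frac{(2k-1)(2k)}{2},\]
so $k'=2k-1$. Equality of $m$ now reads $(2N+2)(2k-1)=4Nk$, that is, $2k=N+1$. Thus $n=N\geq 2$ is odd and $k'=n$. The two spaces are $V_{(n+1)/2}(\bbH^{n})=Y_{n}$ and $V_{n}(\bbR^{2n+2})=X_{n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Sufficiency is Theorem \ref{T1}. Conversely, let two standard Stiefel manifolds be isospectral and non-isometric. They are of different types, because the first eigenvalue determines the scale. They have the same $(m,e,r)$. By Lemmas \ref{L:lower} and \ref{L:upper}, they are rescalings of $X_{n}$ and $Y_{n}$ for some odd $n\geq 3$. Since $X_{n}$ and $Y_{n}$ both have first eigenvalue $2n+1$, the two scale factors are equal.
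\end{proof}

\end{document}
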